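\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}

\newcommand{\ra}{\rightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\title{A Short Proof of Gaussian and Exponential Quenched Limits for Ballistic, Sub-Gaussian Random Walk in Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peterson proved that a one-dimensional random walk in an i.i.d.\ environment with parameter $s\in(1,2)$ has no quenched limit law: in almost every environment its fluctuations are Gaussian along one subsequence and exponential along another. We give a short, elementary proof. The exponential law is obtained by deepening a trap through a condition on a bounded number of sites. The Gaussian law is obtained by placing many such stretches of environment side by side, and Kolmogorov's zero-one law makes both statements almost sure. No renewal theory or stable limit theorem is used. The non-lattice assumption turns out to be unnecessary, and the subsequences can be extracted from any prescribed sequence.
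\end{abstract}

\vspace{0.3cm}
\noindent{\sc Key Words:} Random walk, random environment, quenched limit.\\
AMS subject classifications: Primary 60K37, Secondary 60F05.

\section{Introduction, Notation, and Statement of Main Results}

Let $\w=\{\w_i\}_{i\in\Z}$ be a sequence of $[0,1]$-valued random variables with law $P$. Given $\w$, the walk $\{X_t\}_{t\geq0}$ steps from $i$ to $i+1$ with probability $\w_i$, and to $i-1$ otherwise. Its law when started at $x$ is the \emph{quenched} law $P_\w^x$, with expectation $E_\w^x$ and variance $\Var_\w^x$. We drop the superscript when $x=0$. The \emph{annealed} law $\P$ is the joint law of the environment and the walk started at $0$. Put $T_n:=\min\{t\geq 0:X_t=n\}$ and
\[
\rho_i:=\frac{1-\w_i}{\w_i},\qquad \Pi_{i,j}:=\prod_{k=i}^j\rho_k,\qquad W_{i,j}:=\sum_{k=i}^j\Pi_{k,j},\qquad R_{i,j}:=\sum_{k=i}^j\Pi_{i,k}.
\]
Empty products are $1$ and empty sums are $0$. We abbreviate $\rho:=\rho_0$, $W_j:=W_{-\infty,j}$ and $R_i:=R_{i,\infty}$. For i.i.d.\ environments with $E_P\rho<1$, Solomon \cite{So} proved that
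\begin{equation}\label{LLN}
\lim_{n\ra\infty}\frac{n}{T_n}=v_P:=\frac{1-E_P\rho}{1+E_P\rho},\qquad \P\text{-a.s.}
\end{equation}

The fluctuations of the walk are governed by the positive root $s$ of $E_P\rho^s=1$. For $s\in(1,2)$, Kesten, Kozlov and Spitzer \cite{KKS} found annealed stable limits on the scale $n^{1/s}$. A quenched central limit theorem holds for $s>2$ \cite{Al,Go}. In contrast, there is no quenched limit for $s<1$, by Peterson and Zeitouni \cite{PZ}, or for $s\in(1,2)$, by Peterson \cite{Pe}. The proof in \cite{Pe} exhibits Gaussian and exponential limits along random subsequences. It rests on a stable limit theorem for the quenched variance and on a series of estimates from \cite{PZ}.

A fuller picture was later obtained by Peterson and Samorodnitsky \cite{PS}, by Dolgopyat and Goldsheid \cite{DG} (for uniformly elliptic environments), and by Enriquez, Sabot, Tournier and Zindy \cite{ESTZ}. They showed that the quenched law of the rescaled hitting time converges in distribution to the law of a sum of centered exponentials with Poissonian weights. This explains the subsequential limits (see the remarks in \cite[Section 1]{PS} and \cite[Corollary 2]{DG}). However, it requires exact tail asymptotics for the traps and an approximation of the crossing times of all the deep ones.

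The purpose of this paper is to prove the main theorems of \cite{Pe} directly, under the following hypotheses, which are in force throughout.

\begin{asm}\label{A1}
The $\w_i$ are i.i.d., $E_P\log\rho<0$, and $E_P\rho^s=1$ for some $s\in(1,2)$.
\end{asm}
\begin{asm}\label{A2}
$E_P(\rho^s\log^+\rho)<\infty$.
\end{asm}

\noindent\textbf{Remarks:}\\
\textbf{1.} These are the hypotheses of \cite{Pe}, less the requirement that $\log\rho$ be non-lattice.\\
\textbf{2.} By Assumption \ref{A1}, $\rho$ is not constant. Hence $P(\rho>1)>0$, and $E_P\rho^\gamma<1$ for $0<\gamma<s$ by Jensen's inequality. In particular, $W_j$ and $R_i$ have finite means and $0<v_P<1$.

\medskip
Let $\Phi$ and $\Psi$ be the distribution functions of a standard Gaussian variable $\zeta$ and of a mean one exponential variable $\xi$. Set
\[
V_n:=\Var_\w T_n\qquad\text{and}\qquad t(n):=\lfloor E_\w T_n\rfloor .
\]

\begin{thm}\label{qCLT}
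Let $n_k\ra\infty$ be any deterministic sequence of positive integers. For $P$-a.e.\ $\w$ there is a subsequence $n_{k_m}=n_{k_m}(\w)$ such that, for all $x\in\R$,
\[
\lim_{m\ra\infty}P_\w\left(\frac{T_{n_{k_m}}-E_\w T_{n_{k_m}}}{\sqrt{V_{n_{k_m}}}}\leq x\right)
=\lim_{m\ra\infty}P_\w\left(\frac{X_{t(n_{k_m})}-n_{k_m}}{v_P\sqrt{V_{n_{k_m}}}}\leq x\right)=\Phi(x).
\]
\end{thm}

\begin{thm}\label{qEXP}
Let $n_k\ra\infty$ be any deterministic sequence of positive integers. For $P$-a.e.\ $\w$ there is a subsequence $n_{k_m}=n_{k_m}(\w)$ such that, for all $x\in\R$,
\begin{align*}
\lim_{m\ra\infty}P_\w\left(\frac{T_{n_{k_m}}-E_\w T_{n_{k_m}}}{\sqrt{V_{n_{k_m}}}}\leq x\right)&=\Psi(x+1),\\
\lim_{m\ra\infty}P_\w\left(\frac{X_{t(n_{k_m})}-n_{k_m}}{v_P\sqrt{V_{n_{k_m}}}}\leq x\right)&=1-\Psi(1-x).
\end{align*}
\end{thm}

\noindent\textbf{Remarks:}\\
\textbf{1.} The choice $n_k=2^{2^k}$ gives Theorems 1.1 and 1.2 of \cite{Pe}. Those statements assert the existence of non-deterministic normalizing variables $v_{k_m,\w}$. The proof in \cite{Pe} uses the variance of a crossing time of a reflected walk, while we use the variance of $T_{n_{k_m}}$ itself. It is non-deterministic even asymptotically, as we note at the end of Section \ref{exponential}.\\
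\textbf{2.} We neither use nor reprove the stable limit for the variance in \cite{Pe} or the weak limits of \cite{PS,DG,ESTZ}. The following order-of-magnitude estimate takes their place.

\begin{thm}\label{size}
For every $\eta>0$ there are $A<\infty$ and $\delta\in(0,1)$ such that, for all large $n$,
\begin{equation}\label{sizeeq}
P\left(V_n\leq An^{2/s}\right)\geq1-\eta\qquad\text{and}\qquad P\left(\max_{0\leq j<n}W_{0,j}>\delta n^{1/s}\right)\geq 1-\eta .
\end{equation}
Moreover $V_n\geq\max_{0\leq j<n}W_{0,j}^2$. Thus $V_n$ is of exact order $n^{2/s}$ in probability, and $V_n\uparrow\infty$, $P$-a.s.
\end{thm}

We compare laws after standardizing them. For a random variable $Y$ with finite standard deviation $\sd(Y)$, let $Y^*:=(Y-EY)/\sd(Y)$, with $Y^*:=0$ if $Y$ is constant. Let $d(Y,Y')$ be the infimum of $\|Y^*-Y'^*\|_2$ over all couplings. This is the $L^2$-Wasserstein distance between the standardized laws. The infimum is attained, $d$ satisfies the triangle inequality, and for non-constant variables $d(Y_n,Y)\ra0$ if and only if $Y_n^*\ra Y^*$ in distribution \cite[Section 8]{BF}. If $Y$ and $Y'$ live on the same space and $\sd(Y')>0$, the triangle inequality in $L^2$ gives
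\begin{equation}\label{perturb}
d(Y,Y')\leq\|Y^*-Y'^*\|_2\leq\frac{2\sd(Y-Y')}{\sd(Y')} .
\end{equation}
For functionals of the walk, $\sd$, $*$ and $d$ always refer to $P_\w$. So $d(T_n,\xi)$, for example, is a function of the environment.

The paper is organized as follows. Section \ref{gp} proves a criterion which reduces both main theorems to statements about events of positive probability.

\begin{prop}\label{criterion}
Let $Y$ be a non-constant random variable with finite variance, and suppose that
\begin{equation}\label{pos}
\liminf_{n\ra\infty}P\big(d(T_n,Y)<\e\big)>0\qquad\text{for every }\e>0.
\end{equation}
Then for any deterministic sequence $n_k\ra\infty$ and $P$-a.e.\ $\w$, there is a subsequence of $\{n_k\}$ along which, in $P_\w$-distribution,
\[
T_n^*\ra Y^*\qquad\text{and}\qquad\frac{X_{t(n)}-n}{v_P\sqrt{V_n}}\ra-Y^* .
\]
\end{prop}

In Section \ref{exponential} we check \eqref{pos} for $Y=\xi$. This is the main new step. Rather than analyze an exceptionally deep trap, we find one of the typical maximal size $n^{1/s}$ and deepen it by a large constant factor. Doing so has a probability bounded below in $n$, and it leaves the other fluctuations of order $n^{1/s}$. Section \ref{gauss} deduces \eqref{pos} for $Y=\zeta$ by adding many comparable contributions, which is also the source of the Gaussian limit in \cite{PZ,Pe}. Theorem \ref{size} is proved in Section \ref{variance}, independently of Sections \ref{gp}--\ref{gauss}.

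We end this section with a standard decomposition into a geometric number of excursions. Similar decompositions are used in \cite{ESZ,Pe,ESTZ}, the last of which also works with a Wasserstein distance. Fix $0\leq a<b$. Each step from $a$ to $a-1$ starts an excursion to the left of $a$. Let $N_{a,b}$ be the number of these excursions before $T_b$, let $\theta_1,\theta_2,\ldots$ be their durations, and define $\bar T_{a,b}$ by
\begin{equation}\label{cut}
T_b-T_a=\bar T_{a,b}+\sum_{k=1}^{N_{a,b}}\theta_k .
\end{equation}
After extending $\{\theta_k\}$ to an infinite sequence, the strong Markov property gives the following facts under $P_\w$.
\begin{itemize}
\item[(i)] The variable $T_a$, the pair $(\bar T_{a,b},N_{a,b})$ and the sequence $\{\theta_k\}$ are independent. The $\theta_k$ are i.i.d., with the law of $1+T_a$ under $P_\w^{a-1}$.
\item[(ii)] $\bar T_{a,b}$ is distributed as the passage time from $a$ to $b$ when $\rho_a$ is replaced by $0$. Its law depends only on $\w_{a+1},\ldots,\w_{b-1}$.
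\item[(iii)] $N_{a,b}$ is geometric on $\{0,1,\ldots\}$, with mean $R_{a,b-1}$ and variance $R_{a,b-1}(1+R_{a,b-1})$. Indeed, a departure from $a$ is to the left with probability $1-\w_a$. By the gambler's ruin formula, it leads to $b$ without a return to $a$ with probability $\w_a/(1+R_{a+1,b-1})$. The ratio of these two numbers is $R_{a,b-1}$.
\end{itemize}

Write $\mu_j:=E_\w^jT_{j+1}$ and $\s_j^2:=\Var_\w^jT_{j+1}$, so that $V_n=\sum_{j=0}^{n-1}\s_j^2$. The decomposition across a single edge yields
\[
\mu_j=1+\rho_j(1+\mu_{j-1}),\qquad \s_j^2=\rho_j\s_{j-1}^2+\rho_j(1+\rho_j)(1+\mu_{j-1})^2 .
\]
Solve these recursions with a reflecting barrier on the left, and remove the barrier by monotone convergence. With $Z_i:=1+W_{i-1}$, this gives the known formulas \cite{Al,Go}
\begin{equation}\label{moments}
1+\mu_{j-1}=2Z_j,\qquad \s_j^2=4\sum_{i\leq j}(1+\rho_i)Z_i^2\,\Pi_{i,j}.
\end{equation}
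Note that $\s_j^2$ is a nondecreasing function of $\{\rho_i\}_{i\leq j}$, so that $\Var_\w\bar T_{a,b}\leq V_b$ by (ii). Since $\rho_iZ_i=W_i\leq Z_{i+1}$, we also have
\begin{equation}\label{sigmabd}
W_j^2\leq\s_j^2\leq8\sum_{i\leq j+1}Z_i^2\,\Pi_{i,j}.
\end{equation}
Here $Z_i$ is independent of $\Pi_{i,j}$. Taking square roots term by term shows that $E_P\s_j<\infty$. Finally, (i), (iii) and the formula for the variance of a random sum give
\begin{equation}\label{D}
\sd\big(T_b-T_a-\bar T_{a,b}\big)\leq D_a:=\left(R_a\s_{a-1}^2+4Z_a^2R_a(1+R_a)\right)^{1/2}.
\end{equation}
The variable $D_a$ is $P$-a.s.\ finite and does not involve $b$, and its law does not depend on $a$.

\section{From Positive Probability to Limits in Time and Space}\label{gp}

The first lemma says that the fluctuations of the position mirror those of the hitting time. As in \cite{Go}, the bound of one on the size of a step replaces any estimate on backtracking.

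\begin{lem}\label{mirror}
As $n\ra\infty$,
\[
\Delta_n:=\frac{X_{t(n)}-n}{v_P\sqrt{V_n}}+T_n^*\ra0\qquad\text{in $\P$-probability.}
\]
\end{lem}
\begin{proof}
Put $g(t):=X_t-n-v_P(t-T_n)$. Since $|t(n)-E_\w T_n|\leq1$ and $V_n$ is of exact order $n^{2/s}$, it is enough to show that $g(t(n))/n^{1/s}\ra0$ in $\P$-probability.

Fix $\e>0$ and an integer $J\geq2$. Let $h:=\lceil\e n^{1/s}\rceil$ and $x_j:=n+jh$ for $|j|\leq J$. These sites are positive for large $n$, because $s>1$. Under $\P$, the increment $T_b-T_a$ has the law of $T_{b-a}$. So by \eqref{LLN}, with probability tending to one,
\[
|g(T_{x_j})|=\big|jh-v_P(T_{x_j}-T_n)\big|\leq h\qquad\text{for all }|j|\leq J.
\]
On this event, consecutive $T_{x_j}$ differ by at most $3h/v_P$. As $g$ changes by at most $2$ per step, $|g|\leq7h/v_P$ on all of $[T_{x_{-J}},T_{x_J}]$. This interval contains every $t$ with $|t-T_n|\leq(J-1)h$. Therefore
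\[
\limsup_{n\ra\infty}\P\big(|g(t(n))|>7h/v_P\big)\leq\limsup_{n\ra\infty}\P\big(|t(n)-T_n|>(J-1)h\big).
\]
By Theorem \ref{size} and Chebyshev's inequality under $P_\w$, the sequence $(t(n)-T_n)/n^{1/s}$ is tight under $\P$. The right side thus tends to $0$ as $J\ra\infty$. Since $\e$ was arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{zeroone}
If \eqref{pos} holds and $n_k\ra\infty$ is deterministic, then $\liminf_kd(T_{n_k},Y)=0$, $P$-a.s.
\end{lem}
\begin{proof}
Let $\Lambda$ denote this lower limit. For each fixed $a\geq0$, \eqref{perturb} and \eqref{D} give
\[
d(\bar T_{a,n},T_n)\leq\frac{2(\sqrt{V_a}+D_a)}{\sqrt{V_n}}\ra0,\qquad P\text{-a.s.}
\]
Hence $\Lambda$ agrees a.s.\ with $\liminf_kd(\bar T_{a,n_k},Y)$, which is a function of $\{\w_i\}_{i>a}$. By Kolmogorov's zero-one law, $\Lambda$ is a.s.\ constant. The constant is $0$, because for every $\e>0$
\[
P(\Lambda\leq\e)\geq P\big(d(T_{n_k},Y)<\e\text{ infinitely often}\big)\geq\limsup_{k\ra\infty}P\big(d(T_{n_k},Y)<\e\big)>0. \qedhere
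\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{criterion}:}]
By Lemma \ref{mirror}, we may replace $\{n_k\}$ by a deterministic subsequence along which $\Delta_{n_k}\ra0$, $\P$-a.s. For $P$-a.e.\ $\w$, this convergence then holds $P_\w$-a.s. Lemma \ref{zeroone} applies to the thinned sequence, and gives for $P$-a.e.\ $\w$ a further subsequence along which $T_n^*\ra Y^*$ in $P_\w$-distribution. Along it, $\Delta_n-T_n^*\ra-Y^*$ in $P_\w$-distribution as well.
\end{proof}

\section{Exponential Limits Along a Subsequence}\label{exponential}

We look for a site $a$ at which the number of left excursions has mean at least of order $n^{1/s}$, and each excursion has mean duration at least $2K$. The first property involves only sites $i\geq a$, and the second only sites $i<a$. When $K$ is large, the fluctuations of $T_n$ are those of the geometric variable $N_{a,n}$, up to scale.

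\begin{prop}\label{expprop}
Condition \eqref{pos} holds for $Y=\xi$.
\end{prop}
\begin{proof}
Take $A$ and $\delta$ from Theorem \ref{size} with $\eta=1/4$, and put $B:=\sqrt{2A+2}/\delta$. Given $\e>0$, let $K:=2B/\e$. Since $P(\rho>1)>0$, there is an $\ell\geq1$ with
\[
p:=P(\Pi_{1,\ell}\geq K)>0 .
\]
All these constants are now fixed, and $n$ will be large.

\smallskip\noindent\emph{Finding a trap.}
For $0\leq a<n$, let $\mathcal G_a$ be the event that
\[
R_{a,n-1}>\delta n^{1/s},\qquad R_{i,n-1}\leq\delta n^{1/s}\ \text{ for }a<i<n,\qquad \Var_\w\bar T_{a,n}\leq An^{2/s}.
\]
These events are disjoint, and $\mathcal G_a$ depends only on $\w_a,\ldots,\w_{n-1}$. Reversing the order of $\w_0,\ldots,\w_{n-1}$ shows that $\max_{0\leq a<n}R_{a,n-1}$ has the same law as $\max_{0\leq j<n}W_{0,j}$. Since $\Var_\w\bar T_{a,n}\leq V_n$, the two bounds in \eqref{sizeeq} give $\sum_aP(\mathcal G_a)\geq1/2$.

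\smallskip\noindent\emph{Deepening it.}
Let $\mathcal H_a$ be the event that
\[
\Pi_{a-\ell,a-1}\geq K,\qquad\sum_{j=a-\ell-n}^{a-\ell-1}\s_j^2\leq An^{2/s},\qquad\sum_{j=a-\ell}^{a-1}\s_j^2\leq n^{1/s}.
\]
It depends only on $\{\w_i\}_{i<a}$, and its probability does not depend on $a$. The first two conditions involve disjoint sets of sites, and have probabilities $p$ and at least $3/4$ respectively. The third has probability tending to one, because $\ell$ is fixed. So $P(\mathcal H_a)\geq p/2$ for large $n$, and by independence
\begin{equation}\label{GH}
P\Big(\bigcup_{0\leq a<n}(\mathcal G_a\cap\mathcal H_a)\Big)=\sum_{0\leq a<n}P(\mathcal G_a)P(\mathcal H_a)\geq\frac p4 .
\end{equation}

\smallskip\noindent\emph{The law of $T_n$.}
Let $\w\in\mathcal G_a\cap\mathcal H_a$, and write $N:=N_{a,n}$ and $R:=R_{a,n-1}$. By \eqref{moments}, each $\theta_k$ has mean $2Z_a$ and variance $\s_{a-1}^2$. Rewrite \eqref{cut} as
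\[
T_n-2Z_aN=T_a+\bar T_{a,n}+\sum_{k=1}^N(\theta_k-2Z_a).
\]
By (i), the first two terms on the right are independent, and the third has conditional mean zero given $(T_a,\bar T_{a,n},N)$. The three are therefore uncorrelated. Using the definitions of $\mathcal G_a$ and $\mathcal H_a$, and then $n^{1/s}<R/\delta$, we obtain
\begin{align*}
\Var_\w(T_n-2Z_aN)&=V_a+\Var_\w\bar T_{a,n}+R\s_{a-1}^2\\
&\leq\big(An^{2/s}+n^{1/s}\big)+An^{2/s}+Rn^{1/s}\leq B^2R^2 .
\end{align*}
On the other hand $Z_a\geq\Pi_{a-\ell,a-1}\geq K$, so $\sd(2Z_aN)\geq2KR$ by (iii). Now \eqref{perturb} gives
\[
d(T_n,N)\leq B/K=\e/2 .
\]
A standardized geometric variable converges in distribution to $\xi^*$ as its mean tends to infinity. Since $R>\delta n^{1/s}$, we have $d(N,\xi)<\e/2$ once $n$ exceeds a deterministic threshold. Thus $d(T_n,\xi)<\e$ on the event in \eqref{GH}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{qEXP}:}]
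Apply Propositions \ref{expprop} and \ref{criterion}. The variables $\xi^*=\xi-1$ and $-\xi^*$ have the continuous distribution functions $\Psi(x+1)$ and $1-\Psi(1-x)$.
\end{proof}

\noindent\textbf{Remark:} For $K>B$, we have $\sqrt{V_n}\geq(2K-B)\delta n^{1/s}$ on the event in \eqref{GH}. As $K$ can be arbitrarily large, $\liminf_nP(V_n>Cn^{2/s})>0$ for every $C$. Together with the tightness of $V_n/n^{2/s}$, this shows that $V_n$ is not equivalent in probability to any deterministic sequence.

\section{Gaussian Limits Along a Subsequence}\label{gauss}

We now cut $[0,n]$ into a fixed large number of intervals and require the conclusion of Section \ref{exponential} on each of them.

\begin{prop}\label{gaussprop}
Condition \eqref{pos} holds for $Y=\zeta$.
\end{prop}
\begin{proof}
Fix $\e>0$. Given $C\geq1$, call an interval $[a,b]$ \emph{good} if
\[
d(\bar T_{a,b},\xi)<\e\qquad\text{and}\qquad C^{-1}\leq\frac{\sd(\bar T_{a,b})}{(b-a)^{1/s}}\leq C .
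\]
By \eqref{D}, $\sd(T_n-\bar T_{0,n})/\sd(T_n)\ra0$, $P$-a.s. Hence $d(\bar T_{0,n},T_n)\ra0$ and $\sd(\bar T_{0,n})/\sd(T_n)\ra1$. Proposition \ref{expprop} and Theorem \ref{size} then provide $C$ and $c>0$ such that $[0,n]$ is good with probability at least $c$ for all large $n$. By shift invariance, the same is true of every sufficiently long interval.

Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$. By Lyapunov's central limit theorem for triangular arrays, we can fix an integer $q$ so large that
\begin{equation}\label{lyap}
d\Big(\sum_{j=1}^qw_j\xi_j^*,\zeta\Big)<\e\qquad\text{whenever }\sum_{j=1}^qw_j^2=1\text{ and }0\leq w_j\leq\frac{2C^2}{\sqrt q}\text{ for all }j.
\end{equation}
Put $a_j:=\lfloor jn/q\rfloor$, $S_j:=\bar T_{a_{j-1},a_j}$ and $S:=S_1+\cdots+S_q$. By (ii), the events that the intervals $[a_{j-1},a_j]$ are good are independent under $P$. For large $n$, all $q$ of them occur with probability at least $c^q$.

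Suppose that they do. The $S_j$ are independent under $P_\w$, so
\[
S^*=\sum_{j=1}^qw_jS_j^*,\qquad\text{where }w_j:=\frac{\sd(S_j)}{\sd(S)}.
\]
The lengths of the intervals are within a factor $2$ of each other, so these weights satisfy the conditions in \eqref{lyap}. Couple each $S_j^*$ optimally with $\xi_j^*$, independently over $j$. The differences are independent and centered, whence
\[
\Big\|S^*-\sum_{j=1}^qw_j\xi_j^*\Big\|_2^2=\sum_{j=1}^qw_j^2\,d(S_j,\xi)^2<\e^2 .
\]
It follows that $d(S,\zeta)<2\e$. Also, by \eqref{perturb} and \eqref{D},
\[
d(T_n,S)\leq\frac{2C}{\lfloor n/q\rfloor^{1/s}}\sum_{j=1}^qD_{a_{j-1}} .
\]
The right side tends to $0$ in $P$-probability, since $q$ is fixed and the $D_a$ are identically distributed. Therefore $\liminf_nP(d(T_n,\zeta)<3\e)\geq c^q>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{qCLT}:}]
Apply Propositions \ref{gaussprop} and \ref{criterion}, and use the symmetry of $\zeta$.
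\end{proof}

\section{Order of Magnitude of the Quenched Variance}\label{variance}

In the non-lattice case, the next lemma and the second bound in \eqref{sizeeq} are weak forms of theorems of Kesten \cite{Ke} and Iglehart \cite{Ig}. These weak forms have short direct proofs. The comparison of $Z_0$ with $\rho_0Z_0$ is in the spirit of Goldie \cite{Gol}, and the submartingale below is an analogue of the Shiryaev--Roberts martingale of change-point detection (see \cite{Po}).

\begin{lem}\label{tail}
There is a $C_0<\infty$ such that $P(Z_0>x)\leq C_0x^{-s}$ for all $x>0$.
\end{lem}
\begin{proof}
Let $f(z):=\min(z^s,x^{s-1}z)$ for $z\geq0$. If $z\leq x$, then $E_Pf(\rho z)\leq z^s=f(z)$. If $z>x$, then
\[
E_Pf(\rho z)\leq x^{s-1}zE_P\rho\leq f(z)-(1-E_P\rho)x^s .
\]
Now $\rho_0$ is independent of $Z_0$, and $\rho_0Z_0=Z_1-1$ has the law of $Z_0-1$. Since $f$ grows linearly, all the expectations below are finite, and
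\[
(1-E_P\rho)\,x^sP(Z_0>x)\leq E_P\big[f(Z_0)-f(\rho_0Z_0)\big]=E_P\big[f(Z_0)-f(Z_0-1)\big]\leq2E_PZ_0 .
\]
The last step uses $f'(z)\leq sz^{s-1}\leq2Z_0$ for $z\leq Z_0$, which holds because $Z_0\geq1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{size}:}]
The inequality $V_n\geq\max_{0\leq j<n}W_{0,j}^2$ follows from \eqref{sigmabd}, and $V_n$ is nondecreasing in $n$. So only \eqref{sizeeq} needs proof.

\smallskip\noindent\emph{The upper bound.}
For $r\geq0$ and $x>0$, Lemma \ref{tail} gives
\[
E_P\min(rZ_0^2,x^2)=\int_0^x2u\,P(\sqrt r\,Z_0>u)\,du\leq\frac{2C_0}{2-s}\,r^{s/2}x^{2-s}.
\]
We apply this to each term of \eqref{sigmabd}, conditionally on $r=8\Pi_{i,j}$. Since $y\mapsto\min(y,x^2)$ is subadditive and $E_P\rho^{s/2}<1$,
\[
E_P\min(V_n,x^2)\leq n\,\frac{2C_0}{2-s}\,8^{s/2}x^{2-s}\sum_{k\geq0}\big(E_P\rho^{s/2}\big)^k=:C_1nx^{2-s}.
\]
By Markov's inequality, $P(V_n>x^2)\leq C_1nx^{-s}$. Taking $x^2=An^{2/s}$ with $A$ large proves the first bound in \eqref{sizeeq}.

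\smallskip\noindent\emph{The lower bound.}
Let $U_j:=W_{0,j-1}$. Then $U_0=0$, $U_{j+1}=\rho_j(1+U_j)$ and $1+U_j\leq Z_j$. Because $E_P\rho^s=1$,
\[
E_P\big[U_{j+1}^s\,\big|\,\w_0,\ldots,\w_{j-1}\big]=(1+U_j)^s\geq U_j^s+1,
\]
so $U_j^s-j$ is a submartingale. Let $L:=1+\delta n^{1/s}$, and let $\kappa$ be the smaller of $n$ and the first $j$ with $1+U_j>L$. Optional stopping gives
\begin{equation}\label{os}
n\,P\Big(\max_{0\leq j<n}W_{0,j}\leq\delta n^{1/s}\Big)\leq E_P\kappa\leq E_PU_\kappa^s .
\end{equation}
It remains to control the overshoot. We have $\kappa\geq1$ and $1+U_{\kappa-1}\leq L$, so for any $M\geq1$,
\[
U_\kappa^s\leq(ML)^s+\sum_{j=0}^{n-1}\big(\rho_j^s(1+U_j)^s-(ML)^s\big)^+\mathbf 1_{\{1+U_j\leq L\}} .
\]
Given $\rho_j=r$, the $j$th summand vanishes if $r\leq M$. If $r>M$, Lemma \ref{tail} bounds its conditional expectation by
\[
r^s\int_{ML/r}^Lsu^{s-1}P(Z_j>u)\,du\leq sC_0\,r^s\log(r/M).
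\]
Substituting in \eqref{os} and dividing by $n$, we find
\[
\limsup_{n\ra\infty}P\Big(\max_{0\leq j<n}W_{0,j}\leq\delta n^{1/s}\Big)\leq(M\delta)^s+sC_0E_P\big[\rho^s\log^+(\rho/M)\big].
\]
By Assumption \ref{A2} and dominated convergence, the last term is less than $\eta/2$ for $M$ large. We then choose $\delta\in(0,1)$ with $(M\delta)^s<\eta/2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} S. Alili, Asymptotic behaviour for random walks in random environments, \emph{J. Appl. Probab.} \textbf{36} (1999), pp. 334--349.
\bibitem{BF} P. J. Bickel and D. A. Freedman, Some asymptotic theory for the bootstrap, \emph{Ann. Statist.} \textbf{9} (1981), pp. 1196--1217.
\bibitem{DG} D. Dolgopyat and I. Goldsheid, Quenched limit theorems for nearest neighbour random walks in 1D random environment, \emph{Comm. Math. Phys.} \textbf{315} (2012), pp. 241--277; arXiv:1012.2503.
\bibitem{ESTZ} N. Enriquez, C. Sabot, L. Tournier and O. Zindy, Quenched limits for the fluctuations of transient random walks in random environment on $\Z$, \emph{Ann. Appl. Probab.} \textbf{23} (2013), pp. 1148--1187.
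\bibitem{ESZ} N. Enriquez, C. Sabot and O. Zindy, Limit laws for transient random walks in random environment on $\Z$, \emph{Ann. Inst. Fourier} \textbf{59} (2009), pp. 2469--2508.
\bibitem{Gol} C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, \emph{Ann. Appl. Probab.} \textbf{1} (1991), pp. 126--166.
\bibitem{Go} I. Ya. Goldsheid, Simple transient random walks in one-dimensional random environment: the central limit theorem, \emph{Probab. Theory Related Fields} \textbf{139} (2007), pp. 41--64.
\bibitem{Ig} D. L. Iglehart, Extreme values in the GI/G/1 queue, \emph{Ann. Math. Statist.} \textbf{43} (1972), pp. 627--635.
\bibitem{Ke} H. Kesten, Random difference equations and renewal theory for products of random matrices, \emph{Acta Math.} \textbf{131} (1973), pp. 207--248.
\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer, A limit law for random walk in a random environment, \emph{Compositio Math.} \textbf{30} (1975), pp. 145--168.
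\bibitem{Pe} J. Peterson, Quenched limits for transient, ballistic, sub-Gaussian one-dimensional random walk in random environment, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{45} (2009), pp. 685--709; arXiv:0708.0649.
\bibitem{PS} J. Peterson and G. Samorodnitsky, Weak quenched limiting distributions for transient one-dimensional random walk in a random environment, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49} (2013), pp. 722--752.
\bibitem{PZ} J. Peterson and O. Zeitouni, Quenched limits for transient, zero speed one-dimensional random walk in random environment, \emph{Ann. Probab.} \textbf{37} (2009), pp. 143--188.
\bibitem{Po} M. Pollak, Average run lengths of an optimal method of detecting a change in distribution, \emph{Ann. Statist.} \textbf{15} (1987), pp. 749--779.
\bibitem{So} F. Solomon, Random walks in a random environment, \emph{Ann. Probab.} \textbf{3} (1975), pp. 1--31.
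\end{thebibliography}
\end{document}
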